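\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hm}{\widetilde{H}^m(\Omega)}
\newcommand{\Hs}{\widetilde{H}^s(\Omega)}
\newcommand{\Dspace}{\mathcal D^m(\R^n)}
\newcommand{\Sm}{\mathcal S_m}
\newcommand{\Sl}{\mathcal S^\Omega_\lambda}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\QED}{\hfill$\square$\goodbreak\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Non-critical dimensions for fractional Laplacians:\\
a proof without asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Musina and Nazarov on ground states of
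two Brezis--Nirenberg problems of real order $m\in(0,\frac n2)$. The Sobolev
deficit of a truncated extremal is controlled by the norm of the discarded tail,
and this norm is bounded by a geometric series.
\end{abstract}

\section{Introduction}

Fix a dimension $n\ge1$, real exponents $0\le s<m<\frac n2$ and a smooth bounded
domain $\Omega\subset\R^n$, and write
$$
p=2^*_m=\frac{2n}{n-2m}.
$$
This note concerns the Dirichlet problems for
\begin{gather}
\label{eq:P1}
(-\Delta)^mu=\lambda(-\Delta)^su+|u|^{p-2}u\quad\text{in }\Omega,\\
\label{eq:P2}
(-\Delta)^mu=\lambda|x|^{-2s}u+|u|^{p-2}u\quad\text{in }\Omega.
\end{gather}
Throughout, $0\in\Omega$. This is a hypothesis for (\ref{eq:P2}), and can be
arranged by a translation for (\ref{eq:P1}).

For $m=1$ and $s=0$, Brezis and Nirenberg \cite{BN} showed that ground states
exist for all small $\lambda>0$ when $n\ge4$, and that this fails when $n=3$.
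One says that the dimension is {\em not critical} if the first behaviour occurs.
Musina and Nazarov \cite[Theorem 4.2]{MN} found the following condition, valid
for all real orders. The complete statement is Theorem \ref{T:main} below.

\bigskip
\noindent{\bf THEOREM.}
{\em Let $s\ge2m-\frac n2$. Then each of the Dirichlet problems for
(\ref{eq:P1}) and (\ref{eq:P2}) has a ground state whenever $\lambda$ lies
strictly between zero and the first eigenvalue of its linear part.}
\bigskip

The main task is to push the relevant quotient strictly below the best Sobolev
constant $\Sm$. Following \cite{Au,BN}, one tests it with $u_\ep=\f U_\ep$, where
$\f$ is a cutoff and $U_\ep=(\ep^2+|x|^2)^{m-n/2}$. In \cite{MN} each of the three
terms of the quotient is estimated with a rate in $\ep$. The leading term is the
delicate one. For integer $m$ its estimate is taken from \cite{BN,Ga}. Otherwise
it is obtained by writing the fractional part of the operator as a principal
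value integral, which is then bounded in three regions.

Our purpose is to replace these computations by three observations.
\begin{itemize}
\item The Sobolev deficit $\|u_\ep\|_m^2-\Sm\|u_\ep\|_{L^p}^2$ does not exceed
the energy $\|U_\ep-u_\ep\|_m^2$ of the tail.
\item The energy of the tail stays bounded as $\ep\to0$, by scaling and the
triangle inequality.
\item The lower order term tends to infinity, by Fatou's lemma.
\end{itemize}
Neither $\|u_\ep\|_m$ nor $\|u_\ep\|_{L^p}$ has to be estimated, and no pointwise
formula for $(-\Delta)^m$ is needed. The argument is the same for integer and
non-integer $m$, and for $s>2m-\frac n2$ and $s=2m-\frac n2$. We rely on two
classical results, both also used in \cite{MN}: the sharp Sobolev inequality and
the Rellich theorem. The Hardy inequality and the Brezis--Lieb lemma \cite{BL}
are no longer required.

Among the earlier results for $s=0$ we recall \cite{PS,Ga} for polyharmonic
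operators and \cite{SV} for $0<m<1$. The only proof of the full theorem known to
us is that of \cite{MN}, whose estimates are used again in \cite{MN3} for Navier
Laplacians. Related problems of real order on hyperbolic space are studied in
\cite{CC}.

The individual tools below are not new. The first observation is the easy half
of the Bianchi--Egnell comparison between the deficit and the distance to the
extremals; see \cite{BE}, and Chen, Frank and Weth \cite[Theorem 1]{CFW} for real
$m$. We include its two-line proof. The same two quantities appear in the study
of Galerkin approximations of $\Sm$ in \cite{DI}. The second observation uses a
standard dyadic partition of unity. The compactness step is Lieb's argument from
\cite[Lemma 1.2]{BN}, with the triangle inequality in $L^{p/2}$ in place of the
Brezis--Lieb lemma. Our contribution is to combine these tools so that the
asymptotic estimates become unnecessary.

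\medskip

Section \ref{S:prel} fixes the notation and states the two quoted results. The
three observations are proved in Section \ref{S:est}, and the theorem in
Section \ref{S:min}.

\section{Preliminaries}
\label{S:prel}

All functions on $\R^n$ are real valued, and $\mathcal F$ is the unitary Fourier
transform. The space $\Dspace$ is the completion of $\mathcal C_0^\infty(\R^n)$
in the norm given by
$$
\|u\|_m^2=\int\limits_{\R^n}|(-\Delta)^{\frac m2}u|^2\,dx
=\int\limits_{\R^n}|\xi|^{2m}|\mathcal F[u]|^2\,d\xi ,
$$
and $\langle\cdot,\cdot\rangle_m$ is its scalar product. For $m=0$ these are the
norm and the scalar product of $L^2(\R^n)$. A change of variables gives
\begin{equation}
\label{eq:scaling}
\|u(\cdot/R)\|_m=R^{\frac{n-2m}{2}}\|u\|_m,\qquad R>0.
\end{equation}

The sharp Sobolev inequality of Lieb \cite{Li} (see also \cite{CT}) states that
\begin{equation}
\label{eq:Sobolev}
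\|u\|_m^2\ge\Sm\|u\|_{L^{2^*_m}}^2\qquad\text{for }u\in\Dspace,\quad
0<m<\tfrac n2,
\end{equation}
with a constant $\Sm>0$ such that equality holds for the functions
$$
U_\ep(x)=(\ep^2+|x|^2)^{\frac{2m-n}{2}}\in\Dspace,\qquad\ep>0.
$$

The Dirichlet conditions are encoded in the closed subspace
$$
\Hm=\{u\in\Dspace\,:\,\operatorname{supp}u\subset\overline\Omega\}.
$$
By (\ref{eq:Sobolev}) and H\"older's inequality, $\|\cdot\|_m$ is equivalent on
$\Hm$ to the norm of $H^m(\R^n)$. The Rellich theorem
\cite[Theorem 3.27]{Mc} states that the inclusions of $\Hm$ in $\Hs$ and in
$\widetilde H^0(\Omega)=L^2(\Omega)$ are compact.

To handle both equations at once, we put
$$
Lu=(-\Delta)^{\frac s2}u\quad\text{for (\ref{eq:P1})},\qquad\qquad
Lu=|x|^{-s}u\quad\text{for (\ref{eq:P2})}.
$$
A weak solution is a function $u\in\Hm$ such that
\begin{equation}
\label{eq:weak}
\langle u,v\rangle_m-\lambda\langle Lu,Lv\rangle_0
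=\int\limits_\Omega|u|^{p-2}uv\,dx\qquad\text{for all }v\in\Hm.
\end{equation}
We set $Q_\lambda[u]=\|u\|_m^2-\lambda\|Lu\|_0^2$ and
$$
\Lambda_1=\inf_{u\in\Hm\setminus\{0\}}\frac{\|u\|_m^2}{\|Lu\|_0^2},\qquad\qquad
\Sl=\inf_{u\in\Hm\setminus\{0\}}\frac{Q_\lambda[u]}{\|u\|_{L^p}^2}.
$$
A {\em ground state} is a weak solution that achieves $\Sl$. In \cite{MN} these
infima are called $\Lambda_1(m,s)$, $\Sl(m,s)$ for the first choice of $L$, and
$\widetilde\Lambda_1(m,s)$, $\widetilde{\mathcal S}^\Omega_\lambda(m,s)$ for the
second.\footnote{The nonlocal energies are integrals over $\R^n$. The arXiv
version of \cite{MN} displays them over $\Omega$ in the quotients, but uses them
as $\|u\|_m^2$ and $\|u\|_s^2$, as the equations require.}

The Rellich theorem will be used in the following form.

\begin{Proposition}
\label{P:compact}
The inclusions $\Hm\subset L^q(\Omega)$, $1\le q<p$, and the operator
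$L:\Hm\to L^2(\R^n)$ are compact. In particular, $\Lambda_1>0$.
\end{Proposition}

\proof
The inclusion is compact for $q\le2$ and bounded for $q=p$, so the first claim
follows by interpolation. For $L=(-\Delta)^{\frac s2}$ the second claim is the
Rellich theorem itself. For $L=|x|^{-s}$, fix $q\in(2^*_s,p)$ and use H\"older's
inequality $\||x|^{-s}u\|_0\le c\|u\|_{L^q(\Omega)}$.
\QED

\section{Main estimates}
\label{S:est}

Choose $\f\in\mathcal C_0^\infty(\Omega)$ equal to $1$ near the origin, and let
$u_\ep=\f U_\ep\in\mathcal C_0^\infty(\Omega)$.

\begin{Lemma}
\label{L:estimates}
There is a constant $C$ such that, for $0<\ep\le1$,
\begin{subequations}
\begin{gather}
\label{eq:a}
\|u_\ep\|_m^2-\Sm\|u_\ep\|_{L^p}^2\le\|U_\ep-u_\ep\|_m^2,\\
\label{eq:b}
\|U_\ep-u_\ep\|_m\le C.
\end{gather}
Moreover, if $s\ge2m-\frac n2$, then
\begin{equation}
\label{eq:c}
\|Lu_\ep\|_0\to\infty\quad\text{as }\ep\to0.
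\end{equation}
\end{subequations}
\end{Lemma}

\noindent{\bf Proof of (\ref{eq:a}).}
We drop the index $\ep$. The function $U$ minimizes
$\|\cdot\|_m^2-\Sm\|\cdot\|_{L^p}^2$ on $\Dspace$. Its Euler--Lagrange equation
and H\"older's inequality give
$$
\langle U,u\rangle_m=\Sm\|U\|_{L^p}^{2-p}\int\limits_{\R^n}U^{p-1}u\,dx
\le\Sm\|U\|_{L^p}\|u\|_{L^p}.
$$
Expanding the square and using $\|U\|_m^2=\Sm\|U\|_{L^p}^2$, we get
$$
\|U-u\|_m^2\ge\|u\|_m^2-\Sm\|u\|_{L^p}^2
+\Sm\big(\|U\|_{L^p}-\|u\|_{L^p}\big)^2,
$$
which implies (\ref{eq:a}).

\bigskip

\noindent{\bf Proof of (\ref{eq:b}).}
The function $\psi(x)=\f(x/2)-\f(x)$ has compact support and vanishes near the
origin. Hence each derivative of $\psi U_t$ is bounded uniformly in $t\in(0,1]$.
So these functions form a bounded set in $H^k(\R^n)$ for any integer $k\ge m$,
and
$$
K:=\sup_{0<t\le1}\|\psi U_t\|_m<\infty.
$$
The telescoping sum $1-\f(x)=\sum_{j\ge0}\psi(2^{-j}x)$ and the identity
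$U_\ep(x)=R^{2m-n}U_{\ep/R}(x/R)$ show that, for every $x$,
$$
U_\ep(x)-u_\ep(x)=\sum_{j\ge0}2^{-j(n-2m)}\big(\psi U_{2^{-j}\ep}\big)(2^{-j}x).
$$
By (\ref{eq:scaling}), the $j$-th term has norm at most $2^{-j(n-2m)/2}K$. Since
$n>2m$, the series converges absolutely in $\Dspace$, and its sum there agrees
with the pointwise sum by (\ref{eq:Sobolev}). Thus (\ref{eq:b}) holds with
$C=K\sum_{j\ge0}2^{-j(n-2m)/2}$.

\bigskip

\noindent{\bf Proof of (\ref{eq:c}).}
As $\ep\to0$ we have $u_\ep\to u_0:=\f\,|x|^{2m-n}$ almost everywhere. The
assumption $s\ge2m-\frac n2$ can be written in either of the forms
$$
2(n-2m+s)\ge n,\qquad\qquad(n-2m)\,2^*_s\ge n.
$$
They say that $|x|^{-s}u_0\notin L^2$ and $u_0\notin L^{2^*_s}$, respectively.
By Fatou's lemma,
$$
\||x|^{-s}u_\ep\|_0\to\infty\qquad\text{and}\qquad
\|u_\ep\|_s^2\ge\mathcal S_s\|u_\ep\|_{L^{2^*_s}}^2\to\infty.
$$
Here we used (\ref{eq:Sobolev}) with $s$ in place of $m$, which is trivially true
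for $s=0$ with $\mathcal S_0=1$.
\QED

\section{The two minimization problems}
\label{S:min}

We first show that a minimizer exists below the level $\Sm$. This step works for
every $s\in[0,m)$.

\begin{Lemma}
\label{L:attained}
If $0<\lambda<\Lambda_1$, then $\Sl>0$. If in addition $\Sl<\Sm$, then $\Sl$ is
achieved.
\end{Lemma}

\proof
We have $Q_\lambda[u]\ge(1-\lambda/\Lambda_1)\|u\|_m^2$. Hence $\Sl>0$, and a
minimizing sequence with unit $L^p$ norm is bounded in $\Hm$. After passing to a
subsequence, write it as $u+v_h$, where $v_h\rightharpoonup0$ in $\Hm$.

The functions $|v_h|^{p/2}$ are bounded in $L^2(\Omega)$ and tend to zero in
$L^1(\Omega)$ by Proposition \ref{P:compact}. So they tend to zero weakly in
$L^2(\Omega)$, and testing with $|u|^{p/2}$ gives $\|uv_h\|_{L^{p/2}}\to0$. By
the triangle inequality in $L^{p/2}$,
\begin{equation}
\label{eq:split}
1=\|u^2+2uv_h+v_h^2\|_{L^{p/2}}\le\|u\|_{L^p}^2+\|v_h\|_{L^p}^2+o(1).
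\end{equation}
Next, $\langle u,v_h\rangle_m\to0$, and $\|Lv_h\|_0\to0$ by Proposition
\ref{P:compact}. Using the definition of $\Sl$, (\ref{eq:Sobolev}) and then
(\ref{eq:split}), we obtain
\begin{align*}
\Sl&=Q_\lambda[u]+\|v_h\|_m^2+o(1)\\
&\ge\Sl\|u\|_{L^p}^2+\Sm\|v_h\|_{L^p}^2+o(1)\\
&\ge\Sl+(\Sm-\Sl)\|v_h\|_{L^p}^2+o(1).
\end{align*}
If $\Sl<\Sm$, this forces $v_h\to0$ in $L^p$, so that $\|u\|_{L^p}=1$. The first
line gives $Q_\lambda[u]\le\Sl$. Thus $u$ is a minimizer.
\QED

The theorem of Musina and Nazarov now follows.

\begin{Theorem}
\label{T:main}
Let $0\le s<m<\frac n2$ and $s\ge2m-\frac n2$. For either choice of $L$ and every
$\lambda\in(0,\Lambda_1)$, the infimum $\Sl$ is achieved. A multiple of the
minimizer is a nontrivial weak solution in $\Hm$ of the corresponding equation,
(\ref{eq:P1}) or (\ref{eq:P2}).
\end{Theorem}

\proof
By Lemma \ref{L:estimates},
$$
Q_\lambda[u_\ep]-\Sm\|u_\ep\|_{L^p}^2\le C^2-\lambda\|Lu_\ep\|_0^2<0
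$$
for small $\ep$. Hence $\Sl<\Sm$, and Lemma \ref{L:attained} provides a minimizer
$u$ with $\|u\|_{L^p}=1$. Its Euler--Lagrange equation is (\ref{eq:weak}) with the
right-hand side multiplied by $\Sl>0$. Therefore $(\Sl)^{1/(p-2)}u$ solves
(\ref{eq:weak}).
\QED

\begin{Remark}
{\rm The complementary result \cite[Theorem 4.3]{MN} for $s<2m-\frac n2$ follows
from Lemma \ref{L:attained} by the argument given there. Since $L$ is compact,
$\Lambda_1$ is achieved by some $e\ne0$, and
$Q_\lambda[e]=(\Lambda_1-\lambda)\|Le\|_0^2$. So $\Sl<\Sm$, and a ground state
exists, for all $\lambda<\Lambda_1$ close enough to $\Lambda_1$.}
\end{Remark}

\end{document}
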